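\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[linkcolor=blue,colorlinks=true]{hyperref}

\newtheorem{hyp}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}[prop]{Lemma}

\newcommand{\Rp}{\mathbb{R}^{*}_{+}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EK}{\overline{\mathbb{E}}_{K}}
\newcommand{\PK}{\overline{\mathbb{P}}_{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Co}{\mathfrak{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rin}{R_{\mathrm{in}}}

\title{Allometric relationships emerge from competition and mutation in an individual-based stochastic food web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a finite food web whose individuals are structured in energy, feed on a dynamic resource and on each other, compete and mutate. No power law is imposed on births, deaths or interactions. The web has a unique \textit{ideal free state}, in which the death rate equals the growth rate per unit of energy at every occupied size. We give a necessary and sufficient condition for the stochastic process to converge to this state in time average, from any initial condition, on every time scale much longer than the logarithm of the population size. The condition holds for instance if abundance and growth per unit of energy both decrease with size in this state. When it holds, one allometric constraint on physiology, with exponent $\alpha$, forces the realized birth, death, intake and metabolic rates to satisfy the relations $\beta=\delta=\gamma-1=\alpha-1$ of the Metabolic Theory of Ecology, with explicit prefactors. We also prove, for the life histories of Billiard, Brodu, Champagnat and Fritsch in an arbitrary stationary environment with positive growth rate $g$ and death rate $d$, that evolutionary stability is equivalent to the identity $d(x)=g(x)/x$.
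\end{abstract}

\section{Introduction}

Over many orders of magnitude of body mass, the rates at which organisms respire, feed, reproduce and die are well described by power laws \cite{Pet83}, called \textit{allometric} relationships. If $\alpha$, $\gamma$, $\beta$ and $\delta$ are the four corresponding exponents, the Metabolic Theory of Ecology \cite{Bro04} asserts that
\begin{align}
\beta=\delta=\gamma-1=\alpha-1.
\label{eq:mte}
\end{align}
Metabolism is a matter of physiology. Mortality is largely inflicted by competitors and predators, and nothing in the physiology of an individual requires it to follow a power law. Billiard, Brodu, Champagnat and Fritsch \cite{BBCF25} examined \eqref{eq:mte} with a branching process structured in energy. They suppose that the four rates are power laws, that individuals die, and that species of all sizes can survive. For $\alpha\leq1$, they deduce that $\gamma=\alpha$ and $\delta=\alpha-1$, together with constraints on $\beta$. They identify the power law hypothesis as the restrictive one, and leave aside its emergence, as well as mutations, interactions and resource dynamics. Other explanations concern steady states. Andersen and Beyer \cite{AB06} derive the death rate from a community whose size spectrum is taken to be a power law. Cuesta, Delius and Law \cite{CDL18} construct a scale-invariant steady state for plankton, where predation gives allometric rates exactly when the spectrum is a power law. Hin and de Roos \cite{HdR19} find numerically that selection within a family of power laws brings $\gamma$ close to $\alpha$. We know of no theorem that obtains \eqref{eq:mte} as the outcome of ecological and evolutionary dynamics.

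\medskip
In this article, we prove such a theorem. The idea is to view body size as a habitat for energy. A unit of energy moves up the size axis when its owner grows, and moves down at births. At size $x$, it multiplies at the net rate $g(x)/x-d(x)$, where $g$ and $d$ are the growth and death rates. A life history is then a dispersal strategy. Selection on dispersal is known to favor \textit{ideal free distributions} \cite{FL69,CCL10,CCLS17}, in which the net rate of multiplication vanishes on the occupied habitat. On the size axis this reads $d(x)=g(x)/x$, which contains $\delta=\gamma-1$. Following a unit of mass is a standard device for growth-fragmentation processes \cite{BW18}, and the comparison of $d$ with $g/x$ is classical in the theory of optimal offspring size in a prescribed environment \cite{Kif06,TFAB05}. Here the environment is produced by the evolving community.

\medskip
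Our model is individual-based, in the spirit of \cite{FM04,CF15}, and keeps the reproduction mechanism of \cite{BBCF25}. The deterministic part of the proof is a Lyapunov computation of Volterra type, as in \cite{Hsu78} for the chemostat, \cite{JR11} for positive definite competition and \cite{CCL10,CCLS17} for dispersal. The Lyapunov functions of these works contain the logarithm of a density, which has no meaning for a finite population. Our main technical step is to build a substitute. It shows that a species which is supplied by mutations cannot have a positive average growth rate, however its environment fluctuates. As a result we need no deterministic limit, and neither the separation of time scales of \cite{CM11} nor the description of successive invasions of \cite{CKS21}.

\medskip
Section~\ref{sec:model} defines the food web, its ideal free state and the allometric setting. Section~\ref{sec:results} contains our results: evolutionary stability in a fixed environment (Theorem~\ref{theo:ess}), convergence of the food web (Theorem~\ref{theo:main}) and emergence of \eqref{eq:mte} (Theorem~\ref{theo:allo}). We discuss their meaning and their limits in Section~\ref{sec:discussion}. The proofs are in Section~\ref{sec:proofs}, the central one being in Section~\ref{subsec:three}. In Section~\ref{sec:examples}, we verify our convergence criterion on a class of food webs.

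\section{Description of the model}
\label{sec:model}
\subsection{A general setting}
\label{subsec:general}

The food web has one basal resource and $J$ trophic guilds. There is a countable set $\Theta$ of species. Each $\theta\in\Theta$ belongs to one guild and has an energy at birth $x_{\theta}>0$. A parameter $K$, which will go to $+\infty$, gives the order of magnitude of the population size. We write $\X:=[0,+\infty]$, and $\mathcal{M}$ for the set of finite non-negative measures on $\X$ with the weak topology. Continuous functions on $\X$ are understood to be finite.

\subsubsection{Individual trajectories}

Consider an individual of species $\theta$, in guild $j$, with energy $x\in\Rp$. It perceives its environment through a food level $F_{j}\geq0$ and a function $d_{j}$, both defined in Section~\ref{subsec:pop}.
\begin{itemize}
\item \textbf{Birth}\\
At a birth, an offspring of species $\theta$ and energy $x_{\theta}$ appears, and the parent loses the energy $x_{\theta}$. Each species follows one of two rules. Either births occur at rate $\one_{x>x_{\theta}}b_{\theta}(x,F_{j})$, where $b_{\theta}$ is any continuous non-negative function, or they occur whenever the energy reaches a value $y_{\theta}>x_{\theta}$. In the second case, $\theta$ is a \textit{threshold species}.
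\item \textbf{Death}\\
The individual is removed at rate $d_{j}(x)$.
\item \textbf{Energy loss and resource consumption}\\
The individual forages with an effort $u=u_{\theta}(x,F_{j})$, where $u_{\theta}:\Rp\times\mathbb{R}_{+}\to[0,1]$ is any locally Lipschitz function. Its intake, metabolic and growth rates are
\begin{align}
f=F_{j}\,u\,\psi_{j}(x),\qquad \ell=\Lambda_{j}(u)\psi_{j}(x),\qquad \frac{\dd x}{\dd t}=g:=f-\ell .
\label{eq:growth}
\end{align}
The function $\psi_{j}$ is positive and $\mathcal{C}^{1}$ on $\Rp$, and $\rho_{j}(x):=\psi_{j}(x)/x$ extends continuously to $\X$. The cost $\Lambda_{j}:[0,1]\to\mathbb{R}_{+}$ is continuous, $\Lambda_{j}(0)=0$, and $u\mapsto\Lambda_{j}(u)-\lambda u^{2}$ is convex for some $\lambda>0$.
\end{itemize}
For example, if searching a volume $e$ per unit of time costs $k(x)e^{2}$, then \eqref{eq:growth} holds with $\psi_{j}=1/k$, $e=u\psi_{j}$ and $\Lambda_{j}(u)=u^{2}$. Since $u_{\theta}$ depends on $x$, the intake and metabolic rates of a species need not be proportional to $\psi_{j}$, or to each other.

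We set $\Phi_{j}(F):=\max_{u\in[0,1]}(Fu-\Lambda_{j}(u))\in[0,F]$. By strong convexity, the maximum is reached at a unique point $\hat{u}_{j}(F)$, which is a non-decreasing Lipschitz function of $F$, and
\begin{align}
\forall u\in[0,1],\quad Fu-\Lambda_{j}(u)\leq\Phi_{j}(F)-\lambda\,(u-\hat{u}_{j}(F))^{2}.
\label{eq:convex}
\end{align}
A threshold species with $u_{\theta}(x,F)=\hat{u}_{j}(F)$ is called \textit{simple}. Within its guild, it is described by the two numbers $x_{\theta}$ and $y_{\theta}$.

\subsubsection{The measure-valued population process}
\label{subsec:pop}

Let $V_{j}$ be the set of living individuals of guild $j$. Individual $i$ has species $\theta^{i}$, energy $\xi^{i}$, effort $u^{i}$ and rates $f^{i},\ell^{i},g^{i}$. We usually omit $t$ and $K$ from the notation. We define
\[ \mu_{j}:=\frac{1}{K}\sum_{i\in V_{j}}\xi^{i}\,\delta_{(\xi^{i},u^{i})},\qquad B_{j}:=\mu_{j}(\,\cdot\times[0,1]),\qquad E_{j}:=\int u\,\rho_{j}(x)\,\mu_{j}(\dd x,\dd u). \]
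The \textit{spectrum} $B_{j}$ is the distribution of the energy of guild $j$ over sizes, and $E_{j}$ is its total foraging effort. We write $|B|:=\sum_{j}\langle B_{j},1\rangle$. With $R\in\,]0,\Rin]$ the amount of resource, the interactions are
\begin{align}
F_{j}&:=a_{j0}\,\phi(R)+\sum_{k=1}^{J}\langle B_{k},a_{jk}\rangle,
\label{eq:food}\\
d_{j}(x)&:=d^{0}_{j}(x)+\int c_{j}(x,y)B_{j}(\dd y)+\sum_{k=1}^{J}a_{kj}(x)E_{k},
\label{eq:death}\\
\frac{\dd R}{\dd t}&=P_{0}:=D(\Rin-R)-\phi(R)\sum_{j=1}^{J}a_{j0}E_{j}.
\label{eq:resource}
\end{align}
Here $D,\Rin>0$ and $a_{j0}\geq0$ are constants, and $\phi:[0,\Rin]\to[0,1]$ is Lipschitz and strictly increasing with $\phi(0)=0$. The attack rate $a_{jk}(x)\geq0$ of guild $j$ on prey of guild $k$ and size $x$ is continuous on $\X$ and $\mathcal{C}^{1}$ on $\Rp$. The background mortality $d_{j}^{0}$ is continuous and positive on $\X$. The competition kernel $c_{j}$ is continuous, symmetric and non-negative on $\X^{2}$, and
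\[ \|\nu\|_{j}^{2}:=\iint c_{j}(x,y)\,\nu(\dd x)\nu(\dd y)>0\quad\text{for every finite signed measure }\nu\neq0\text{ on }\X. \]
By compactness of the set of probability measures on $\X$, there is $\underline{c}>0$ such that $\sum_{j}\|B_{j}\|_{j}^{2}\geq\underline{c}|B|^{2}$. In particular, sequences of $\mathcal{M}$ that are bounded for $\|\cdot\|_{j}$ are relatively compact, and this norm induces the weak topology on $\mathcal{M}$.

\medskip
\noindent\textbf{Remark:} Losses at ingestion are included, provided that guild $j$ assimilates a fraction of the form $\omega_{k}/\omega_{j}$ of what it takes from guild $k$ (with $\omega_{0}=1$ for the resource). It suffices to multiply the energies and the cost function of guild $j$ by $\omega_{j}$. This covers webs organized in trophic levels, with any efficiency between consecutive levels.

\medskip
New variants are supplied by immigration and mutation. A newborn of species $\theta$, with energy $x_{\theta}$, is added to the population at rate
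\begin{align}
\sigma_{\theta}:=\varepsilon_{K}\Big(Kq_{\theta}+\sum_{i}\xi^{i}\,q(\theta^{i},\theta)\Big),
\label{eq:arrival}
\end{align}
where $\varepsilon_{K}\in\,]0,1]$ and the sum runs over all living individuals. The coefficients are non-negative, with $\sum_{\theta}q_{\theta}(1+x_{\theta})<+\infty$ and $\sup_{\theta'}\sum_{\theta}q(\theta',\theta)(1+x_{\theta})<+\infty$. We call these events \textit{arrivals}. The initial population is finite and deterministic, possibly empty, with $\sup_{K}|B_{t=0}|<+\infty$, and individuals of threshold species start below their threshold. The initial resource does not depend on $K$. All the above forms the `general setting of Section~\ref{subsec:general}'. The process is constructed in Section~\ref{subsec:construc}.

We observe the process until a time $T_{K}$. We write $\PK$ for its law at a uniform time in $[0,T_{K}]$, so that $\EK[Z]=T_{K}^{-1}\int_{0}^{T_{K}}\E[Z_{t}]\,\dd t$.

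\begin{hyp}[\textbf{Rare arrivals and long times}]
$\varepsilon_{K}\to0$ and $T_{K}/\log K\to+\infty$.
\label{hyp:scale}
\end{hyp}

A species $\theta$ is \textit{accessible} if there is a chain $\theta_{1},\dots,\theta_{l}=\theta$ such that $q_{\theta_{1}}>0$, $q(\theta_{k},\theta_{k+1})>0$ for $k<l$, and $K\varepsilon_{K}^{l}\to+\infty$.

\begin{hyp}[\textbf{Life histories can evolve}]
In each guild, the pairs $(x_{\theta},y_{\theta})$ of the accessible simple species are dense in $\{(x_{0},y),\ 0<x_{0}<y\}$.
\label{hyp:dense}
\end{hyp}

\noindent\textbf{Remark:} Two cases are typical. In the first one, all species immigrate and $1/K\ll\varepsilon_{K}\ll1$. In the second one, a single ancestor per guild immigrates, the other species are reached by small mutational steps, and for example $\varepsilon_{K}=1/\log K$. In both cases, $\Theta$ may contain any other species.

\subsubsection{The ideal free state}

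A \textit{configuration} is a value $R\in\,]0,\Rin]$ together with finite measures $\mu_{1},\dots,\mu_{J}$ on $\X\times[0,1]$. The quantities $B_{j},E_{j},F_{j},d_{j},P_{0}$ make sense for any configuration, and so does
\[ r_{j}(x):=\Phi_{j}(F_{j})\rho_{j}(x)-d_{j}(x), \]
the best net rate at which energy can multiply at size $x$. A configuration is \textit{ideal free} if $P_{0}=0$ and, for every $j$,
\[ \mu_{j}=B_{j}\otimes\delta_{\hat{u}_{j}(F_{j})},\qquad r_{j}\leq0\text{ on }\X,\qquad r_{j}=0\text{ on the support of }B_{j}. \]
This definition involves neither the set of species nor the way they reproduce.

\begin{prop}
Under the general setting of Section~\ref{subsec:general}, there is a unique ideal free configuration.
\label{prop:ifd}
\end{prop}

The proof is in Section~\ref{subsec:one}. We call this configuration the ideal free state and mark it with a star, with $u_{j}^{*}:=\hat{u}_{j}(F_{j}^{*})$ and $\Phi_{j}^{*}:=\Phi_{j}(F_{j}^{*})$. The discrepancy between a configuration and the ideal free state is
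\begin{multline}
\D:=D\,(\phi(R)-\phi(R^{*}))(R-R^{*})\\
+\sum_{j}\Big(\|B_{j}-B_{j}^{*}\|_{j}^{2}+\langle B_{j},-r_{j}^{*}\rangle+\lambda\int\rho_{j}(x)(u-u_{j}^{*})^{2}\mu_{j}(\dd x,\dd u)\Big).
\label{eq:D}
\end{multline}
Every term is non-negative. If $\D$ is small, then the resource, the spectra and the efforts are close to their ideal free values.

\subsubsection{Sustainable spectra}

Energy cannot be distributed over sizes at will. For instance, every birth leaves an individual with at most half of the energy of the parent. For $0<x_{0}<y$, we define
\begin{align}
\pi^{j}_{x_{0},y}(\dd x):=\Big(x_{0}\one_{[x_{0},y]}(x)+(y-x_{0})\one_{[y-x_{0},y]}(x)\Big)\frac{\dd x}{\psi_{j}(x)}.
\label{eq:pi}
\end{align}
The term in parentheses is the energy moved down across the level $x$ when a parent of energy $y$ has an offspring of energy $x_{0}$. Let $\Co_{j}$ be the closure in $\mathcal{M}$ of the set of finite non-negative combinations of the measures \eqref{eq:pi}. It is a closed convex cone, which depends only on $\psi_{j}$. It contains $\delta_{0}$ and $\delta_{\infty}$, as limits of the normalized measures $\pi^{j}_{x,2x}$.

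\begin{hyp}[\textbf{Sustainability}]
For every $j$, $B_{j}^{*}\in\Co_{j}$.
\label{hyp:cone}
\end{hyp}

\subsection{The allometric setting}
\label{subsec:allo}

We fix a guild $j$ and a segment $I\subset\Rp$, and we suppose that
\[ \forall x\in I,\quad\psi_{j}(x)=C_{\psi}x^{\alpha}, \]
with $C_{\psi},\alpha>0$. This is our only power law. The functions $u_{\theta}$, $b_{\theta}$, $d_{j}^{0}$, $c_{j}$ and $a_{jk}$ remain general. We refer to this as the `allometric setting of Section~\ref{subsec:allo}', and we set
\[ C_{\gamma}:=F_{j}^{*}u_{j}^{*}C_{\psi},\qquad C_{\alpha}:=\Lambda_{j}(u_{j}^{*})C_{\psi},\qquad C_{\delta}:=C_{\gamma}-C_{\alpha}=\Phi_{j}^{*}C_{\psi}. \]
If $B_{j}^{*}\neq0$, these constants are positive, because $\Phi_{j}^{*}\rho_{j}=d_{j}^{*}>0$ on the support of $B_{j}^{*}$.

\section{Main results}
\label{sec:results}

We begin with a static result, which uses no information on the interactions. We then turn to the dynamics of the food web and to its allometric consequences.

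\subsection{Evolutionary stability in a fixed environment}

In this section only, an \textit{environment} is any pair of positive functions $g$ and $d$ on $\Rp$, with $g$ of class $\mathcal{C}^{1}$ and $d$ continuous. A \textit{life history} is a pair $(x_{0},b)$, with $x_{0}>0$ and $b$ positive and continuous on $\Rp$. As in \cite{BBCF25}, an individual starts from $x_{0}$, grows at rate $g$, dies at rate $d$, and transfers the energy $x_{0}$ to an offspring at rate $\one_{x>x_{0}}b(x)$. It is removed if its energy explodes. Let $m(x_{0},b)$ be its mean number of offspring. The environment is \textit{evolutionarily stable} if some life history has $m=1$ and none has $m>1$. In other words, a resident replaces itself and no mutant is supercritical.

\begin{theorem}
An environment $(g,d)$ is evolutionarily stable if and only if
\[ \forall x>0,\quad d(x)=\frac{g(x)}{x}. \]
In that case, if $g(x)=Cx^{\alpha}$ and $b(x)=C_{\beta}x^{\beta}$, then $m(x_{0},b)=1$ if and only if $\beta\geq\alpha$.
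\label{theo:ess}
\end{theorem}

\noindent\textbf{Remark:} The functions $g$ and $d$ may result from any ecological feedback, and one resident species is enough. If growth is allometric with exponent $\alpha$, then mortality has to be an exact power law with $\delta=\alpha-1$.

\subsection{Necessary and sufficient condition for convergence of the food web}

For a finite signed measure $\nu$, let $N_{j}(\nu):=\|\nu\|_{j}+|\langle\nu,\rho_{j}\rangle|+|\langle\nu,d_{j}^{0}\rangle|+\sum_{k}|\langle\nu,a_{kj}\rangle|$. This norm also induces the weak topology on $\mathcal{M}$.

\begin{theorem}
Under the general setting of Section~\ref{subsec:general} and Assumptions~\ref{hyp:scale} and~\ref{hyp:dense}, we have
\[ \text{Assumption~\ref{hyp:cone}}\quad\Longleftrightarrow\quad\EK[\D]\xrightarrow[K\to+\infty]{}0. \]
Whether or not Assumption~\ref{hyp:cone} holds,
\begin{align}
\limsup_{K\to+\infty}\EK[\D]\leq C\sum_{j=1}^{J}\inf_{\nu\in\Co_{j}}N_{j}(B_{j}^{*}-\nu),
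\label{eq:bound}
\end{align}
where $C$ does not depend on the set of species, on the arrivals or on the initial condition.
\label{theo:main}
\end{theorem}

\noindent\textbf{Remark:} There is no upper bound on $T_{K}$. Also, replacing each $\delta_{x}$ in $B_{j}^{*}$ by the normalized measure $\pi^{j}_{x,2x}$ shows that the infimum in \eqref{eq:bound} is at most $\int\sup_{x\leq y\leq2x}N_{j}(\delta_{x}-\delta_{y})B_{j}^{*}(\dd x)$. The error is thus always controlled by the variation of the coefficients over one doubling of size.

\medskip
The next result, proved in Section~\ref{sec:examples}, gives a simple way to verify Assumption~\ref{hyp:cone}.

\begin{prop}
Suppose that the restriction of $B_{j}^{*}$ to $\Rp$ is $x\,n(x)\dd x$, and that $\rho_{j}n$ is non-increasing. Then $B_{j}^{*}\in\Co_{j}$.
\label{prop:elton}
\end{prop}

\noindent Here $n$ is the density of individuals. When $\rho_{j}$ is non-increasing, which corresponds to $\alpha\leq1$, it is enough that small individuals outnumber large ones, as in Elton's pyramid of numbers \cite{Elt27}.

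\subsection{Emergence of the allometric relationships}

Let $\mathcal{B}_{\theta}$ be the collection of births in species $\theta$ before $T_{K}$, each recorded as the pair $(x_{0},y)$ of the energy of the offspring and that of the parent just before the birth. We define the mean rate of births and the mean abundance of $\theta$ by
\[ \mathsf{b}_{\theta}:=\frac{\E[\mathrm{Card}(\mathcal{B}_{\theta})]}{KT_{K}},\qquad \mathsf{n}_{\theta}:=\frac{1}{K}\,\EK\big[\mathrm{Card}\{i,\ \theta^{i}=\theta,\ \xi^{i}\in I\}\big]. \]
Let also $\mathcal{F}_{K}(x)$ be the expected energy moved down across $x$ by the births of guild $j$ before $T_{K}$, divided by $KT_{K}$.

\begin{theorem}
Under the allometric setting of Section~\ref{subsec:allo} and Assumptions~\ref{hyp:scale}, \ref{hyp:dense} and~\ref{hyp:cone}, the following holds when $K\to+\infty$.
\begin{itemize}
\item[\textbf{1.}] Intake, metabolic and death rates:
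\[ \EK\bigg[\frac{1}{K}\sum_{i\in V_{j},\,\xi^{i}\in I}\Big(|f^{i}-C_{\gamma}(\xi^{i})^{\alpha}|+|\ell^{i}-C_{\alpha}(\xi^{i})^{\alpha}|+|d_{j}(\xi^{i})-C_{\delta}(\xi^{i})^{\alpha-1}|\Big)\bigg]\to0. \]
\item[\textbf{2.}] The death rate converges uniformly: $\EK\big[\sup_{x\in I\cap\,\mathrm{supp}B_{j}^{*}}|d_{j}(x)-C_{\delta}x^{\alpha-1}|\big]\to0$.
\item[\textbf{3.}] Reproduction in the guild: $\mathcal{F}_{K}(x)\dd x\to C_{\delta}x^{\alpha}B_{j}^{*}(\dd x)$ vaguely on the interior of $I$.
\item[\textbf{4.}] Birth rates across species: let $I'$ be a segment in the interior of $I$, and $\Theta'$ the set of threshold species of guild $j$ with $x_{\theta},\,y_{\theta}-x_{\theta},\,y_{\theta}\in I'$. With $p_{\theta}:=x_{\theta}/y_{\theta}$,
\[ \sum_{\theta\in\Theta'}\big|\mathsf{b}_{\theta}-C_{\beta}(p_{\theta})\,y_{\theta}^{\alpha-1}\,\mathsf{n}_{\theta}\big|\to0,\qquad\text{where }\ C_{\beta}(p):=\frac{\alpha\,C_{\delta}}{p^{1-\alpha}+(1-p)^{1-\alpha}-1}. \]
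\end{itemize}
\label{theo:allo}
\end{theorem}

\noindent\textbf{Remark:} If $B_{j}^{*}$ charges the interior of $I$, the number of individuals in point \textbf{1.} is of order $K$. Points \textbf{1.} and \textbf{2.} give $\gamma=\alpha$ and $\delta=\alpha-1$. Point \textbf{3.} holds for all birth rules: reproduction turns over the energy held per unit of $\log x$ at rate $C_{\delta}x^{\alpha-1}$. Point \textbf{4.} gives $\beta=\alpha-1$ for the \textit{per capita} birth rates of species with a common ratio of offspring size to adult size.

\section{Discussion}
\label{sec:discussion}

\subsection{Revisiting the balance between growth and mortality}

A species at equilibrium has to replace itself, but this gives only one equation. For a cell that divides at size $y$, it reads $\int_{y/2}^{y}d/g=\log2$ \cite{CDL18}, and it says nothing about the shape of $d$. Selection on life histories turns it into an identity between functions. The probability of surviving from size $x$ to size $y$ becomes $x/y$, so that a unit of energy has the same value in an egg and in an adult. The shapes of the competition kernel and of the attack rates determine the spectrum, but they do not appear in the exponent of the death rate.

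The prefactor is determined as well. The identity $C_{\delta}=C_{\gamma}-C_{\alpha}$ is the equality case of a constraint found in \cite[Theorem 2]{BBCF25}, with the realized intake in place of the maximal one. Our results also separate two meanings of $\beta$. Within an evolutionarily stable species, a power law birth rate must have $\beta\geq\alpha$, by Theorem~\ref{theo:ess}. The value $\alpha-1$ appears when species are compared, by Theorem~\ref{theo:allo}.

\subsection{General conclusion and perspectives}

The relations \eqref{eq:mte} come from the following ingredients:
\begin{itemize}
\item Energy is conserved at births.
\item The cost of foraging depends on size through one scale $\psi_{j}$. Selection for the best effort then gives $\gamma=\alpha$, in line with the optimal foraging argument of Ware \cite{War78}.
\item Competition depends on size, and the sizes at birth and at reproduction can evolve. This gives the death and birth rates.
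\end{itemize}
We do not explain the value of $\alpha$. Our convergence is in time average and concerns guilds, not their composition in species. The exact laws of Theorem~\ref{theo:allo} are proved under Assumption~\ref{hyp:cone}; without it, we only have \eqref{eq:bound}. The proof also uses several features of the model. Competition is positive definite, the intake of a predator at a given effort is linear in its prey, the diet within a guild does not depend on the size of the consumer, and there is no metabolic cost at zero effort. Theorem~\ref{theo:ess} is free from these restrictions, and it would be interesting to know which of them can be removed from Theorem~\ref{theo:main}.

\section{Construction of the process and proofs}
\label{sec:proofs}

Until Section~\ref{subsec:converse} included, we work under the general setting of Section~\ref{subsec:general}, and under Assumption~\ref{hyp:scale} whenever $K\to+\infty$. The letter $C$ denotes constants that do not depend on $K$ or $t$. We often use that $F_{j}$, $E_{j}$ and $\|d_{j}\|_{\infty}$ are at most $C(1+|B|)$, and that $K^{-1}\sum_{\theta}\sigma_{\theta}(1+x_{\theta})\leq C\varepsilon_{K}(1+|B|)$.

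\subsection{Construction of the population process}
\label{subsec:construc}

For a configuration, the metabolic loss and the net production of guild $j$ are
\[ H_{j}:=\int\Lambda_{j}(u)\rho_{j}(x)\,\mu_{j}(\dd x,\dd u),\qquad P_{j}:=F_{j}E_{j}-H_{j}-\langle B_{j},d_{j}\rangle. \]
The predation terms of \eqref{eq:food} and \eqref{eq:death} cancel when we sum over guilds, so that
\begin{align}
P_{0}+\sum_{j=1}^{J}P_{j}=D(\Rin-R)-\sum_{j=1}^{J}\big(H_{j}+\langle B_{j},d_{j}^{0}\rangle+\|B_{j}\|_{j}^{2}\big)\leq D\Rin-\underline{c}|B|^{2}.
\label{eq:energy}
\end{align}
Between events, the resource and the energies solve a finite system of differential equations with locally Lipschitz coefficients. We build the process from one event to the next, as a Piecewise Deterministic Markov Process with forced jumps at the thresholds \cite{Dav84}. For a functional $Z$ of the population, $\A Z$ denotes its derivative along the flow, plus the sum of its increments at deaths and arrivals multiplied by their rates. Births are not included in $\A$.

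\begin{lemme}
The process is almost surely defined for all times. We have $\sup_{K,t}\E|B_{t}|<+\infty$, $\int_{0}^{T}\E|B_{t}|^{2}\dd t\leq C(1+T)$, and $\limsup_{K}\EK[|B|^{2}]\leq D\Rin/\underline{c}$.
\label{lem:moments}
\end{lemme}

\begin{proof}
Let $\zeta_{n}$ be the first time when $|B|\geq n$. Before $\zeta_{n}$, we have $|g^{i}|\leq C_{n}\xi^{i}$ and $P_{0}\geq-C_{n}R$, so energies and resource stay positive. Arrivals have a bounded rate, so finitely many species appear in bounded time. In a species with a birth rate, at most $Kn/x_{\theta}$ individuals can reproduce, and they do so at bounded rates. In a threshold species, growth from $x_{\theta}\vee(y_{\theta}-x_{\theta})$ to $y_{\theta}$ takes a time bounded from below. Hence events do not accumulate before $\zeta_{n}$.

Births do not change $R+|B|$, and \eqref{eq:energy} gives
\begin{align}
\A(R+|B|)\leq D\Rin-\underline{c}|B|^{2}+C\varepsilon_{K}(1+|B|)\leq C-\tfrac{1}{2}\underline{c}|B|^{2}.
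\label{eq:drift}
\end{align}
Dynkin's formula at time $T\wedge\zeta_{n}$ yields $\mathbb{P}(\zeta_{n}\leq T)\leq C(1+T)/n$, and the second bound follows when $n\to+\infty$. The total variation of $R+|B|$ on $[0,T]$ is then integrable, so the formula holds without stopping. The right-hand side of \eqref{eq:drift} is at most $C-(R+|B|)$, which gives the first bound. The first inequality in \eqref{eq:drift} gives the third one.
\end{proof}

For each functional $Z$ used below, the absolute increments at deaths and arrivals, multiplied by their rates, sum to at most $C_{K}(1+|B|^{2})$ for some constant $C_{K}$. By Lemma~\ref{lem:moments}, $Z_{t}-Z_{0}-\int_{0}^{t}\A Z\,\dd s$ is therefore a martingale plus the sum of the increments of $Z$ at births.

\subsection{Sketch of the proof of Theorem~\ref{theo:main} and Theorem~\ref{theo:allo}}
\label{subsec:sketch}

The proof is divided in four points, established in Sections~\ref{subsec:one} to~\ref{subsec:four}. We write $B_{\theta}$ for the contribution of species $\theta$ to the spectrum of its guild.
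\begin{itemize}
\item[\textbf{1.}] Every configuration satisfies
\[ \Big(1-\frac{\phi(R^{*})}{\phi(R)}\Big)P_{0}+\sum_{j=1}^{J}P_{j}\leq\sum_{j=1}^{J}\langle B_{j}^{*},r_{j}\rangle-\D. \]
\item[\textbf{2.}] If $\theta$ is accessible, then $\sigma_{\theta}\to+\infty$ in $\PK$-probability.
\item[\textbf{3.}] If $\theta$ is an accessible simple species of guild $j$, then $\limsup_{K}\EK[\langle\pi^{j}_{x_{\theta},y_{\theta}},r_{j}\rangle]\leq0$.
\item[\textbf{4.}] Suppose that $\EK[\D]\to0$. Then $\EK[Q_{j}]\to0$ for every $j$, where
\begin{multline*}
Q_{j}:=\|d_{j}-d_{j}^{*}\|_{\infty}+\frac{1}{K}\sum_{i\in V_{j}}\Big(|f^{i}-F_{j}^{*}u_{j}^{*}\psi_{j}(\xi^{i})|\\
+|\ell^{i}-\Lambda_{j}(u_{j}^{*})\psi_{j}(\xi^{i})|+|\xi^{i}d_{j}(\xi^{i})-\Phi_{j}^{*}\psi_{j}(\xi^{i})|\Big).
\end{multline*}
Moreover, if $\chi$ is continuous with compact support in $\Rp$, then $\EK[\langle B_{j},\chi\rangle]\to\langle B_{j}^{*},\chi\rangle$ and
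\begin{align}
\sum_{\theta\text{ in guild }j}\bigg|\frac{1}{KT_{K}}\E\sum_{(x_{0},y)\in\mathcal{B}_{\theta}}\langle\pi^{j}_{x_{0},y},\chi\rangle-\Phi_{j}^{*}\,\EK[\langle B_{\theta},\chi\rangle]\bigg|\to0.
\label{eq:flux}
\end{align}
\end{itemize}

Let us deduce \eqref{eq:bound}. The functional
\[ W:=|B|+\int_{R^{*}}^{R}\Big(1-\frac{\phi(R^{*})}{\phi(s)}\Big)\dd s \]
is non-negative, bounded at time $0$ and unchanged by births. The quantity $\A W$ is the left-hand side of point \textbf{1.}, plus at most $C\varepsilon_{K}(1+|B|)$. Integrating on $[0,T_{K}]$, we obtain
\[ \EK[\D]\leq\sum_{j}\EK[\langle B_{j}^{*},r_{j}\rangle]+C/T_{K}+C\varepsilon_{K}. \]
Let $\nu_{j}$ be a finite non-negative combination of measures $\pi^{j}_{x_{\theta},y_{\theta}}$ associated to accessible simple species. By the Cauchy--Schwarz inequality for $c_{j}$, we have $|\langle B_{j}^{*}-\nu_{j},r_{j}\rangle|\leq C(1+|B|)N_{j}(B_{j}^{*}-\nu_{j})$. Point \textbf{3.} and Lemma~\ref{lem:moments} give $\limsup_{K}\EK[\D]\leq C\sum_{j}N_{j}(B_{j}^{*}-\nu_{j})$. The map $(x_{0},y)\mapsto\pi^{j}_{x_{0},y}$ is continuous, so these measures $\nu_{j}$ are dense in $\Co_{j}$ by Assumption~\ref{hyp:dense}. This proves \eqref{eq:bound}, hence the direct implication in Theorem~\ref{theo:main}. Theorem~\ref{theo:allo} and the converse implication are deduced from point \textbf{4.} in Sections~\ref{subsec:four} and~\ref{subsec:converse}.

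\subsection{Proof of 1. in Section~\ref{subsec:sketch} and of Proposition~\ref{prop:ifd}}
\label{subsec:one}

\textbf{Step 1: existence of an ideal free configuration.}
To $B\in\mathcal{M}^{J}$, we associate the configuration with efforts $\hat{u}_{j}(F_{j})$ and with $R$ chosen so that $P_{0}=0$. With these efforts, $P_{0}$ is continuous and strictly decreasing in $R$, positive at $0$ and non-positive at $\Rin$. Thus $R$ is unique and depends continuously on $B$. Let $r_{j}[B]$ be the corresponding functions. Fix $A>(D\Rin/\underline{c})^{1/2}$ and let $\mathcal{K}:=\{B,\ |B|\leq A\}$. The map $(B,B')\mapsto\sum_{j}\langle B'_{j},r_{j}[B]\rangle$ is continuous on $\mathcal{K}^{2}$ and linear in $B'$.

The Kakutani--Fan--Glicksberg theorem \cite{Gli52} states that a correspondence from a non-empty compact convex subset of a Hausdorff locally convex space to itself, with closed graph and non-empty convex values, has a fixed point. Hence some $B\in\mathcal{K}$ maximizes $B'\mapsto\sum_{j}\langle B'_{j},r_{j}[B]\rangle$ on $\mathcal{K}$. Comparing with $B'=0$ gives $\sum_{j\geq1}P_{j}=\sum_{j}\langle B_{j},r_{j}\rangle\geq0$, so $|B|<A$ by \eqref{eq:energy}. We can then add a small Dirac mass at any point, which shows that $r_{j}\leq0$ on $\X$. It follows that $r_{j}=0$ on the support of $B_{j}$.

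\medskip
\noindent\textbf{Step 2: the inequality.}
We fix an ideal free configuration, marked with a star, and write $\Delta Z:=Z-Z^{*}$ for any quantity $Z$. Let $U_{j}$ be the integral in \eqref{eq:D}. We apply \eqref{eq:convex} with $F=F_{j}^{*}$ and use $\Phi_{j}^{*}\rho_{j}-d_{j}=r_{j}^{*}-\Delta d_{j}$ to get
\[ P_{j}\leq\Delta F_{j}\,E_{j}+\langle B_{j},r_{j}^{*}\rangle-\langle B_{j},\Delta d_{j}\rangle-\lambda U_{j}. \]
Since $\Phi_{j}(F_{j})\geq\Phi_{j}^{*}+u_{j}^{*}\Delta F_{j}$ and $\langle B_{j}^{*},r_{j}^{*}\rangle=0$, we also have $\langle B_{j}^{*},r_{j}\rangle\geq\Delta F_{j}\,E_{j}^{*}-\langle B_{j}^{*},\Delta d_{j}\rangle$. Hence
\[ P_{j}-\langle B_{j}^{*},r_{j}\rangle\leq\Delta F_{j}\,\Delta E_{j}-\langle\Delta B_{j},\Delta d_{j}\rangle+\langle B_{j},r_{j}^{*}\rangle-\lambda U_{j}. \]
Predation cancels again in the sum over guilds:
\[ \sum_{j}\big(\Delta F_{j}\,\Delta E_{j}-\langle\Delta B_{j},\Delta d_{j}\rangle\big)=\Delta\phi\sum_{j}a_{j0}\Delta E_{j}-\sum_{j}\|\Delta B_{j}\|_{j}^{2}. \]
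Finally, let $S:=D(\Rin-R)\geq0$, so that $S^{*}/\phi^{*}=\sum_{j}a_{j0}E_{j}^{*}$. As $\phi^{*}\leq1$,
\[ \Big(1-\frac{\phi^{*}}{\phi}\Big)P_{0}+\Delta\phi\sum_{j}a_{j0}\Delta E_{j}=\Delta\phi\Big(\frac{S}{\phi}-\frac{S^{*}}{\phi^{*}}\Big)=-\frac{D\,\Delta\phi\,\Delta R}{\phi^{*}}-\frac{S(\Delta\phi)^{2}}{\phi\,\phi^{*}}\leq-D\,\Delta\phi\,\Delta R. \]
The last three displays together give point \textbf{1.}

\medskip
\noindent\textbf{Step 3: uniqueness.}
For another ideal free configuration, $P_{0}=P_{j}=0$ and $r_{j}\leq0$. Step 2 gives $\D=0$, so $R=R^{*}$ and $B=B^{*}$. \qed

\subsection{Proof of 2. in Section~\ref{subsec:sketch}}

Let $\theta_{1},\dots,\theta_{l}$ be a chain leading to $\theta$. We prove by induction on $k\leq l$ that $\sigma_{\theta_{k}}/n_{K}\to+\infty$ in $\PK$-probability for every sequence $n_{K}\geq1$ with $n_{K}=o(K\varepsilon_{K}^{k})$. Point \textbf{2.} is the case $k=l$, $n_{K}=1$. The case $k=1$ is clear from \eqref{eq:arrival}.

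Suppose the claim holds for $k$. Let $1\leq n_{K}=o(K\varepsilon_{K}^{k+1})$ and $n:=n_{K}/\varepsilon_{K}\geq1$, so that $\sigma_{\theta_{k}}/n\to+\infty$ in probability. Let $X$ be the total energy of species $\theta_{k}$, and $Z:=X/(X+n)\in[0,1]$. Births do not change $Z$. Along the flow, $\dd X/\dd t\geq-CX$, so $\dd Z/\dd t\geq-C$. The death of an individual of this species with energy $\xi$ decreases $Z$ by at most $\xi/(X+n)$. With $x:=x_{\theta_{k}}$, an arrival increases $Z$ by
\[ \frac{nx}{(X+n)(X+n+x)}\geq\frac{x}{1+x}\,\frac{n}{(X+n)^{2}}. \]
As $\EK[\A Z]\leq1/T_{K}$, we obtain $\EK\big[(\sigma_{\theta_{k}}/n)(1+X/n)^{-2}\big]\leq C$. Hence $X/n\to+\infty$ in probability. This concludes, since $\sigma_{\theta_{k+1}}/n_{K}\geq q(\theta_{k},\theta_{k+1})X/n$. \qed

\subsection{Proof of 3. in Section~\ref{subsec:sketch}}
\label{subsec:three}

We fix a simple species $\theta$, drop the index of its guild, and write $x_{0}:=x_{\theta}$, $y:=y_{\theta}$, $x_{1}:=y-x_{0}$, $\pi:=\pi_{x_{0},y}$ and $\Phi:=\Phi(F)\geq0$. Let
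\[ \tau(x):=\int_{x}^{y}\frac{\dd s}{\psi(s)},\qquad L_{k}:=\tau(x_{k})\quad\text{for }k\in\{0,1\}. \]

\begin{lemme}
Let $0<h<L_{0}\wedge L_{1}$ and $M\geq1$. There is a process $\mathcal{V}$, unchanged by births, such that $0\leq\mathcal{V}\leq C\log(M+CK|B|)$ and
\begin{align}
\A\mathcal{V}\geq\langle\pi,r\rangle-\Big(\omega(h)+\frac{C}{M}\Big)(1+|B|)-x_{0}\Big(M\Phi-\frac{h\sigma_{\theta}}{2}\Big)_{+}.
\label{eq:key}
\end{align}
Here $C$ does not depend on $h$ or $M$, and $\omega$ is a deterministic function, independent of $K$ and $M$, with $\omega(h)\to0$ when $h\to0$.
\label{lem:key}
\end{lemme}

\begin{proof}
The proof has four steps.

\medskip
\noindent\textbf{Step 1: definition of $\mathcal{V}$.}
We only consider the individuals of species $\theta$ that appeared by an arrival, and their descendants by births. Such an individual has label $0$ until it first gives birth, and label $1$ afterwards. If it has label $k$ and energy $\xi$, then $\tau(\xi)\in\,]0,L_{k}]$. By \eqref{eq:growth}, the numbers $\tau(\xi)$ all decrease at the same speed $\Phi$, and a birth occurs when one of them reaches $0$.

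We place points on two lines, numbered $0$ and $1$. An individual with label $k$ has a point at $\tau(\xi)$ on line $k$. If $\tau(\xi)\leq h$, it has two more points, which anticipate its next birth: one at $L_{0}+\tau(\xi)$ on line $0$, and one at $L_{1}+\tau(\xi)$ on line $1$. For $z\in[0,L_{k}]$, let $Y_{k}(z)$ be the number of points of line $k$ in the window $]z,z+h]$. Since $h<L_{0}\wedge L_{1}$, an individual has at most one point in a given window, and
\begin{align}
Y_{0}(L_{0})=Y_{1}(L_{1})=Y_{0}(0)+Y_{1}(0).
\label{eq:junction}
\end{align}
Let $n_{1}\equiv M$. Let $n_{0}$ be equal to $1$ on $[0,L_{0}-h]$, and increase linearly from $1$ to $M$ on $[L_{0}-h,L_{0}]$. We define
\[ \mathcal{V}:=\sum_{k=0}^{1}x_{k}\int_{0}^{L_{k}}\log\big(n_{k}(z)+Y_{k}(z)\big)\dd z. \]
The bounds on $\mathcal{V}$ follow from $1\leq n_{k}\leq M$ and $Y_{k}\leq K|B|/(x_{0}\wedge x_{1})$.

\medskip
\noindent\textbf{Step 2: growth and births.}
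In the absence of deaths and arrivals, all points move to the left at speed $\Phi$. They enter line $k$ at $L_{k}+h$ and leave it at $0$. At a birth, the two anticipating points are at $L_{0}$ and $L_{1}$, and they become the points of the offspring and of the parent. Thus $Y_{k}(z)$ is a step function of $z+\int_{0}^{t}\Phi\,\dd s$. It follows that $\mathcal{V}$ is absolutely continuous, even across births, with derivative
\begin{align}
\Phi\sum_{k=0}^{1}x_{k}\log\frac{n_{k}(L_{k})+Y_{k}(L_{k})}{n_{k}(0)+Y_{k}(0)}-\Phi\,x_{0}\frac{M-1}{h}\,\mathcal{I},\qquad\mathcal{I}:=\int_{L_{0}-h}^{L_{0}}\frac{\dd z}{n_{0}(z)+Y_{0}(z)}\leq h.
\label{eq:flow}
\end{align}
Let $A_{0}:=1+Y_{0}(0)$ and $A_{1}:=M+Y_{1}(0)$ be the two denominators. By \eqref{eq:junction}, both numerators are equal to $A_{0}+A_{1}-1\geq M$. The concavity of the logarithm gives
\[ \log(A_{0}+A_{1}-1)\geq\log(A_{0}+A_{1})-\frac{1}{M}\geq\sum_{k=0}^{1}\frac{x_{k}}{y}\log\frac{yA_{k}}{x_{k}}-\frac{1}{M}. \]
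Hence the sum in \eqref{eq:flow} is at least $\sum_{k}x_{k}\log(y/x_{k})-y/M=\langle\pi,\rho\rangle-y/M$.

\medskip
\noindent\textbf{Step 3: arrivals.}
An arrival of species $\theta$ increases $Y_{0}$ by one on $[L_{0}-h,L_{0}[$. As $\log(1+s)\geq s/2$ on $[0,1]$, it increases $\mathcal{V}$ by at least $x_{0}\mathcal{I}/2$. The arrivals and the last term of \eqref{eq:flow} together contribute at least
\[ x_{0}\,\mathcal{I}\Big(\frac{\sigma_{\theta}}{2}-\frac{M\Phi}{h}\Big)\geq-x_{0}\Big(M\Phi-\frac{h\sigma_{\theta}}{2}\Big)_{+}. \]

\medskip
\noindent\textbf{Step 4: deaths.}
If a window contains $Y\geq1$ points, the death of one of their owners decreases $\log(n_{k}+Y)$ by at most $1/(n_{k}+Y-1)\leq1/Y$. The mean loss per unit of time is therefore at most the largest death rate among these $Y$ individuals. If $z\leq L_{k}-h$, they all satisfy $\tau(\xi)\in\,]z,z+h]$. By \eqref{eq:death} and uniform continuity of the coefficients, their death rates are then at most $d(\tau^{-1}(z))+\omega_{1}(h)(1+|B|)$, with $\omega_{1}(h)\to0$. For the other values of $z$, which form a set of length $h$, we use the bound $C(1+|B|)$. Since
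\[ \sum_{k=0}^{1}x_{k}\int_{0}^{L_{k}}d(\tau^{-1}(z))\,\dd z=\langle\pi,d\rangle, \]
deaths contribute at least $-\langle\pi,d\rangle-\omega(h)(1+|B|)$. Adding Steps 2 to 4 gives \eqref{eq:key}, because $r=\Phi\rho-d$.
\end{proof}

By Jensen's inequality and Lemma~\ref{lem:moments}, $\EK[\A\mathcal{V}]\leq\E[\mathcal{V}_{T_{K}}]/T_{K}\leq C\log(M+CK)/T_{K}\to0$. Suppose now that $\theta$ is accessible. Under $\PK$, the variable $\Phi$ is bounded in $L^{2}$, and $\sigma_{\theta}\to+\infty$ in probability by point \textbf{2.} The last term of \eqref{eq:key} thus goes to $0$ in $L^{1}$. We get $\limsup_{K}\EK[\langle\pi,r\rangle]\leq C(\omega(h)+1/M)$, and we let $h\to0$ and $M\to+\infty$. \qed

\subsection{Proof of 4. in Section~\ref{subsec:sketch} and of Theorem~\ref{theo:allo}}
\label{subsec:four}

Consider a sequence of configurations with $\D\to0$. Then $R\to R^{*}$ and $B_{j}\to B_{j}^{*}$ weakly, so $F_{j}\to F_{j}^{*}$. By the Cauchy--Schwarz inequality, $\int\rho_{j}|u-u_{j}^{*}|\,\dd\mu_{j}\to0$. Hence $E_{j}\to E_{j}^{*}$ for all $j$, and $d_{j}\to d_{j}^{*}$ uniformly. The normalized sum in $Q_{j}$ is at most
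\[ \int\rho_{j}\Big(|F_{j}u-F_{j}^{*}u_{j}^{*}|+|\Lambda_{j}(u)-\Lambda_{j}(u_{j}^{*})|\Big)\dd\mu_{j}+\langle B_{j},-r_{j}^{*}\rangle+\|d_{j}-d_{j}^{*}\|_{\infty}|B|, \]
so $Q_{j}\to0$, by continuity of $\Lambda_{j}$. In addition, we always have $Q_{j}\leq C(1+|B|^{2})\leq C(1+\D)$. For every $\eta>0$, there is therefore a constant $C_{\eta}$ such that $Q_{j}\leq\eta+C_{\eta}\D$, and $\EK[Q_{j}]\to0$ follows. The same argument applies to $|\langle B_{j}-B_{j}^{*},\chi\rangle|$.

To prove \eqref{eq:flux}, let $w(x):=\int_{0}^{x}\chi/\psi_{j}$, which is bounded and $\mathcal{C}^{1}$. By \eqref{eq:pi},
\begin{align}
\langle\pi^{j}_{x_{0},y},\chi\rangle=x_{0}\big(w(y)-w(x_{0})\big)+(y-x_{0})\big(w(y)-w(y-x_{0})\big).
\label{eq:split}
\end{align}
Thus a birth $(x_{0},y)$ in species $\theta$ decreases $\langle B_{\theta},w\rangle$ by $\langle\pi^{j}_{x_{0},y},\chi\rangle/K$. Also,
\[ \A\langle B_{\theta},w\rangle=\frac{1}{K}\sum_{i,\ \theta^{i}=\theta}\Big(\frac{g^{i}}{\psi_{j}(\xi^{i})}\,\xi^{i}\chi(\xi^{i})+\big(g^{i}-\xi^{i}d_{j}(\xi^{i})\big)w(\xi^{i})\Big)+\frac{\sigma_{\theta}x_{\theta}w(x_{\theta})}{K}. \]
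Summing over the species of guild $j$, we find
\[ \sum_{\theta}\big|\A\langle B_{\theta},w\rangle-\Phi_{j}^{*}\langle B_{\theta},\chi\rangle\big|\leq CQ_{j}+C\varepsilon_{K}(1+|B|),\qquad\sum_{\theta}|\langle B_{\theta},w\rangle|\leq C|B|. \]
By Dynkin's formula, the left-hand side of \eqref{eq:flux} is at most $C(\EK[Q_{j}]+\varepsilon_{K}+1/T_{K})$. \qed

\begin{proof}[Proof of Theorem~\ref{theo:allo}]
By \eqref{eq:bound}, $\EK[\D]\to0$. The first two statements follow from $\EK[Q_{j}]\to0$, because $I$ is bounded away from $0$ and $d_{j}^{*}=\Phi_{j}^{*}\rho_{j}$ on the support of $B_{j}^{*}$. The third one is \eqref{eq:flux} applied to $\chi\psi_{j}$ and summed over species. For the last one, we choose continuous functions $\chi_{-}\leq\one_{I}(x)/x\leq\chi_{+}$ with compact support in $\Rp$, both equal to $1/x$ on $I'$. For $\theta\in\Theta'$, the number $\mathsf{n}_{\theta}$ lies between $\EK[\langle B_{\theta},\chi_{-}\rangle]$ and $\EK[\langle B_{\theta},\chi_{+}\rangle]$, and
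\[ \langle\pi^{j}_{x_{\theta},y_{\theta}},\chi_{\pm}\rangle=\frac{y_{\theta}^{1-\alpha}}{\alpha C_{\psi}}\big(p_{\theta}^{1-\alpha}+(1-p_{\theta})^{1-\alpha}-1\big). \]
This quantity has a positive lower bound on $\Theta'$. We apply \eqref{eq:flux} to $\chi_{-}$ and $\chi_{+}$, and divide each term by it.
\end{proof}

\subsection{Converse implication in Theorem~\ref{theo:main}}
\label{subsec:converse}

Suppose by contradiction that $\EK[\D]\to0$ and $B_{j}^{*}\notin\Co_{j}$. Then $B_{j}^{*}\neq0$, so $\Phi_{j}^{*}>0$. By point \textbf{4.} of Section~\ref{subsec:sketch}, it suffices to find a continuous $\chi$ with compact support in $\Rp$ such that
\begin{align}
\langle B_{j}^{*},\chi\rangle>0\qquad\text{and}\qquad\langle\pi^{j}_{x_{0},y},\chi\rangle\leq0\quad\text{for all }0<x_{0}<y.
\label{eq:separate}
\end{align}
The Hahn--Banach theorem gives $\chi_{0}$ continuous on $\X$ with $\langle B_{j}^{*},\chi_{0}\rangle>0$ and $\langle\nu,\chi_{0}\rangle\leq0$ for $\nu\in\Co_{j}$. Since $\delta_{0},\delta_{\infty}\in\Co_{j}$, we can subtract a small constant and assume that $\chi_{0}(0)<0$ and $\chi_{0}(\infty)<0$. Then $\chi_{0}<0$ outside a segment $[x_{-},x_{+}]\subset\Rp$. Let $w_{0}(x):=\int_{x_{-}}^{x}\chi_{0}/\psi_{j}$. As $\psi_{j}(x)\leq Cx$, this function tends to $+\infty$ at $0$ and to $-\infty$ at $+\infty$. We choose $z_{+}>x_{+}$, and then $0<z_{-}<x_{-}/2$, such that
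\[ w_{0}(z_{+})\leq\min_{[x_{-},x_{+}]}w_{0},\qquad w_{0}(z_{-})\geq\max_{[x_{-},z_{+}]}w_{0}+z_{+}\max_{[x_{-}/2,z_{+}]}|w_{0}'|. \]
Let $\chi$ be the product of $\chi_{0}$ by a continuous cut-off function with values in $[0,1]$, with compact support in $\Rp$ and equal to $1$ on $[z_{-},z_{+}]$. Then $\chi\geq\chi_{0}$, which gives the first part of \eqref{eq:separate}. The function $w(x):=\int_{x_{-}}^{x}\chi/\psi_{j}$ satisfies \eqref{eq:split}. It equals $w_{0}$ on $[z_{-},z_{+}]$, and is non-increasing on $]0,x_{-}]$ and on $[x_{+},+\infty[$. By symmetry, we can take $x_{0}\leq y/2$, and there are three cases.
\begin{itemize}
\item If $y\leq x_{-}$ or $y\geq z_{+}$, then $w(y)=\min_{]0,y]}w$, so \eqref{eq:split} is non-positive.
\item If $x_{-}<y<z_{+}$ and $x_{0}\geq z_{-}$, then $\langle\pi^{j}_{x_{0},y},\chi\rangle=\langle\pi^{j}_{x_{0},y},\chi_{0}\rangle\leq0$.
\item If $x_{-}<y<z_{+}$ and $x_{0}<z_{-}$, then \eqref{eq:split} is at most $x_{0}\big(w_{0}(y)-w_{0}(z_{-})+z_{+}\max_{[x_{-}/2,z_{+}]}|w_{0}'|\big)\leq0$.
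\end{itemize}
This proves \eqref{eq:separate} and ends the proof of Theorem~\ref{theo:main}. \qed

\subsection{Proof of Theorem~\ref{theo:ess}}

Let $v(x):=\exp\int_{1}^{x}d/g$, so that the probability of surviving the growth from $x$ to $y$ is $v(x)/v(y)$. We first suppress deaths. Let $y_{k}$ be the energy just before the $k$-th birth, with $y_{k}=+\infty$ if there is no such birth. We set $z_{0}:=x_{0}$ and $z_{k}:=y_{k}-x_{0}$. With $(e_{k})_{k\geq1}$ independent exponential variables of parameter $1$, these energies are given by
\begin{align}
\int_{z_{k-1}\vee x_{0}}^{y_{k}}\frac{b}{g}=e_{k}
\label{eq:chain}
\end{align}
as long as this equation has a solution. Given $(y_{k})_{k\geq1}$, the individual is alive at its $k$-th birth with probability $S_{k}:=\prod_{l=1}^{k}v(z_{l-1})/v(y_{l})$. We set $S_{0}:=1$, and $S_{k}:=0$ if $y_{k}=+\infty$. Then $m(x_{0},b)=\sum_{k\geq1}\E[S_{k}]$. With $\Gamma(y):=v(y)-v(x_{0})-v(y-x_{0})$, we have on $\{y_{k}<+\infty\}$
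\begin{align}
S_{k-1}v(z_{k-1})-S_{k}v(z_{k})=S_{k}\big(v(x_{0})+\Gamma(y_{k})\big).
\label{eq:telescope}
\end{align}

\noindent\textbf{Step 1: if no life history has $m>1$, then $v$ is superadditive.}
Fix $0<x_{0}<y$. We choose birth rates $b_{n}$ with $\int_{x_{0}}^{y}b_{n}/g\to0$ and $\int_{y}^{y+1/n}b_{n}/g\to+\infty$. By \eqref{eq:chain} and induction, each $y_{k}$ converges to $y$ in probability. Fatou's lemma gives
\[ 1\geq\sum_{k\geq1}\frac{v(x_{0})}{v(y)}\Big(\frac{v(y-x_{0})}{v(y)}\Big)^{k-1}=\frac{v(x_{0})}{v(y)-v(y-x_{0})}. \]
Hence $v(x+z)\geq v(x)+v(z)$ for all $x,z>0$.

\medskip
\noindent\textbf{Step 2: if moreover $m(x_{0},b)=1$, then $v$ is linear.}
Summing \eqref{eq:telescope} and using $\Gamma\geq0$ gives
\[ v(x_{0})\,m(x_{0},b)+\E\big[S_{1}\Gamma(y_{1})\one_{y_{1}<+\infty}\big]\leq v(x_{0}). \]
As $y_{1}$ has a positive density on $]x_{0},+\infty[$, the continuous function $\Gamma$ vanishes on this interval. By differentiation, $v'(x+x_{0})=v'(x)$ for all $x>0$. Also, the non-negative function $z\mapsto v(x+z)-v(x)-v(z)$ vanishes at $x_{0}$, so its derivative does too, and $v'(x+x_{0})=v'(x_{0})$. Thus $v$ is affine, and it is linear because $\Gamma=0$. This means that $d/g=v'/v=1/x$.

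\medskip
\noindent\textbf{Step 3: the converse.}
If $d=g/x$, then $v(x)=x$ and $\Gamma=0$. By \eqref{eq:telescope},
\[ m(x_{0},b)=1-\E\prod_{k\geq1}\Big(1-\frac{x_{0}}{y_{k}}\Big). \]
Hence $m\leq1$, with equality if and only if $\sum_{k}1/y_{k}=+\infty$ almost surely. Suppose that $b/g\geq\eta>0$ on $[X,+\infty[$, for some $X\geq x_{0}$. Then \eqref{eq:chain} gives $y_{1}<+\infty$ and $y_{k+1}\leq(y_{k}\vee X)+e_{k+1}/\eta$, so $y_{k}=O(k)$ almost surely and $m=1$. This applies to $b=g$, which proves evolutionary stability, and to power laws with $\beta\geq\alpha$.

It remains to treat $b/g=C'x^{-s}$ with $s=\alpha-\beta>0$. As long as $z_{k}$ is finite, \eqref{eq:chain} gives
\[ z_{k+1}\geq z_{k}-x_{0}+e_{k+1}z_{k}^{s}/C'. \]
With positive probability, $z_{1}^{s}\geq2C'x_{0}$ and the random walk $\sum_{l=2}^{k}(2e_{l}-1)$ stays non-negative. On this event, $z_{k+1}\geq z_{k}+x_{0}(2e_{k+1}-1)$ for all $k\geq1$, so $\liminf z_{k}/k>0$. Inserting this in the last display, the law of large numbers gives $\liminf z_{k}/k^{1+s}>0$. Hence $\sum_{k}1/y_{k}<+\infty$ with positive probability, and $m<1$. \qed

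\section{Examples}
\label{sec:examples}

\subsection{Pyramids of numbers}

\begin{proof}[Proof of Proposition~\ref{prop:elton}]
The function $\rho_{j}n$ is non-increasing and $\int x\rho_{j}n\,\dd x<+\infty$, so it tends to $0$ at infinity. There is thus a measure $\nu$ on $\Rp$ such that $\rho_{j}(x)n(x)=\nu(]x,+\infty[)$ almost everywhere. By \eqref{eq:pi}, the measure $\int_{0}^{y}\pi^{j}_{x_{0},y}\,\dd x_{0}$ has density $\one_{x\leq y}\,x/\rho_{j}(x)$. Hence
\[ x\,n(x)\dd x=\int_{\Rp}\nu(\dd y)\int_{0}^{y}\dd x_{0}\ \pi^{j}_{x_{0},y}(\dd x). \]
Adding the possible atoms at $0$ and $+\infty$, we see that $B_{j}^{*}$ is a mixture of elements of $\Co_{j}$ with finite total mass. By Fubini's theorem, no continuous function separates it from the closed convex cone $\Co_{j}$.
\end{proof}

\subsection{A class of sustainable food webs}

We consider kernels $c_{j}(x,y)=\kappa_{j}(x\vee y)$, where $\kappa_{j}$ is positive and continuous on $\X$, and $\mathcal{C}^{1}$ on $\Rp$ with $\kappa_{j}'<0$. They describe, for instance, enemies that attack all sizes below their own and whose abundance is proportional to their food. They satisfy our positivity condition, because
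\[ \|\nu\|_{j}^{2}=\kappa_{j}(\infty)\nu(\X)^{2}+\int_{0}^{+\infty}|\kappa_{j}'(z)|\,\nu([0,z])^{2}\dd z. \]

\begin{prop}
Suppose that, for every $j$, the function $\rho_{j}$ is non-increasing, $d_{j}^{0}$ is $\mathcal{C}^{1}$ on $\Rp$, and $\varphi'/|\kappa_{j}'|$ is non-negative and concave on $\Rp$ for each $\varphi\in\{-\rho_{j},d_{j}^{0},a_{1j},\dots,a_{Jj}\}$. Then Assumption~\ref{hyp:cone} holds.
\label{prop:example}
\end{prop}

\begin{proof}
We fix $j$ with $B_{j}^{*}\neq0$ and drop this index. The function $G:=(d^{0}-\Phi^{*}\rho+\sum_{k}E_{k}^{*}a_{kj})'/|\kappa'|$ is non-negative and concave on $\Rp$, hence non-decreasing. With $A(x):=B^{*}([0,x])$, Equation~\eqref{eq:death} gives
\begin{align}
r^{*}(x')-r^{*}(x)=\int_{x}^{x'}|\kappa'|\,(A-G).
\label{eq:hier}
\end{align}
Let $x^{*}$ be the largest point of the support of $B^{*}$. We claim that $r^{*}=0$ on $[0,x^{*}]$. Otherwise, $\{r^{*}<0\}$ has a component with endpoints $z<z'\leq x^{*}$ and $r^{*}(z')=0$. On $]z,z'[$, the function $A$ is constant, so $A-G$ is non-increasing. If $r^{*}(z)=0$, then $A-G$ is negative at points arbitrarily close to $z$, hence on $]z,z'[$. If $r^{*}(z)<0$, then $z=0$ and $A=0$ on $]z,z'[$. In both cases, \eqref{eq:hier} gives $r^{*}(z')<0$, a contradiction.

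Thus $A=G$ on $]0,x^{*}[$. If $x^{*}\in\Rp$, there is no atom at $x^{*}$, since $r^{*}$ would then become positive on its right. Therefore $n(x)=\one_{x<x^{*}}G'(x)/x$ is non-increasing, and Proposition~\ref{prop:elton} applies.
\end{proof}

\noindent\textbf{Remark:} Proposition~\ref{prop:example} puts no restriction on the number of guilds, on the graph of the web, on the strength of the interactions or on the resource supply.

\medskip
Finally, we check that the range of sizes in Theorem~\ref{theo:allo} can be as wide as desired. Take one guild, with $a_{10}=1$, $a_{11}=0$ and $\Phi(\phi(\Rin))>0$. Let $0<\alpha<1$, and let $\rho$ be $\mathcal{C}^{1}$ on $\mathbb{R}_{+}$, with $\rho'<0$ and $\rho(x)=x^{\alpha-1}$ for $x\geq1$. Let $G_{0}$ be any positive, continuous, strictly increasing and concave function on $\mathbb{R}_{+}$. For $\eta>0$, we set
\[ d^{0}\equiv\eta,\qquad\kappa(x):=\eta+\int_{x}^{+\infty}\frac{|\rho'|}{G_{0}}. \]
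Proposition~\ref{prop:example} applies with $G=\Phi^{*}G_{0}$. If $B^{*}\neq0$, its support is $[0,x^{*}]$ and its density on $]0,x^{*}[$ is $\Phi^{*}G_{0}'$. Suppose that $B^{*}$ is supported in a fixed interval $[0,X[$ along a sequence $\eta\to0$. By \eqref{eq:hier}, $|B^{*}|\leq\Phi^{*}G_{0}(X)$, so that
\[ 0\geq r^{*}(X)\geq\Phi^{*}\Big(\int_{X}^{+\infty}|\rho'|\Big(1-\frac{G_{0}(X)}{G_{0}}\Big)-\eta\,G_{0}(X)\Big)-\eta. \]
This forces $\Phi^{*}\to0$. Then $B^{*}\to0$ and $R^{*}\to\Rin$, so $\Phi^{*}\to\Phi(\phi(\Rin))>0$, a contradiction. Hence $x^{*}\to+\infty$ when $\eta\to0$.

With $G_{0}(x)=2-e^{-x}$, for instance, the background mortality is constant, the competition kernel is not a power law, and the limiting spectrum decays exponentially. Under Assumptions~\ref{hyp:scale} and~\ref{hyp:dense}, the death rate nevertheless converges to $\Phi^{*}x^{\alpha-1}$ on the whole of $[1,x^{*}]$.

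\end{document}
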